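\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}

\newcommand{\K}{\mathcal{K}}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1:} #2\par\smallskip}

\title{Polychromatic colorings of plane graphs\\ with faces of size at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coloring of the vertices of a plane graph is polychromatic if every color appears on every face. Let $p(g)$ be the largest $k$ such that every plane graph whose faces all have at least $g$ vertices admits a polychromatic $k$-coloring. Alon et al.\ showed that $2\le p(5)\le 4$ and left $g=5$ as the first open case. We prove that $p(5)=3$. More generally, every plane graph has a $3$-coloring in which each face with at least three vertices receives at least two colors, and each face with at least five vertices receives all three.
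\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a plane graph, possibly with loops and parallel edges. The {\em size} of a face of $G$ is the number of distinct vertices on its boundary. A coloring of $V$ with $k$ colors, not necessarily proper, is {\em polychromatic} if all $k$ colors appear on the boundary of each face, the outer face included. We denote by $p(g)$ the largest $k$ such that every plane graph whose faces all have size at least $g$ has a polychromatic $k$-coloring. Each color class of such a coloring meets every face, so the faces of an $n$-vertex graph of this kind can be guarded from at most $n/p(g)$ vertices. The survey~\cite{CJ} describes this and other colorings with constraints on the faces.

Two colors can be used as soon as all faces have size at least three~\cite{BKL,MS}. Recent work refines this result by requiring both color classes to be dominating~\cite{FIJR24}, or by bounding the difference between their sizes~\cite{ABBS}. Three colors are known to be possible in some classes of graphs. Hoffmann and Kriegel~\cite{HK} proved this for $2$-connected bipartite plane graphs, and Horev and Krakovski~\cite{HoK} for simple plane graphs of maximum degree three, with two exceptions.

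The function $p(g)$ was introduced by Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein~\cite{Alon}. They proved that $p(3)=p(4)=2$ and that
\[
\left\lfloor \frac{3g-5}{4}\right\rfloor \le p(g)\le \left\lfloor \frac{3g+1}{4}\right\rfloor
\]
for $g\ge 5$, and they asked for the exact values. The first open case is $g=5$, where these inequalities give $2\le p(5)\le 4$. To our knowledge, no better bounds for $p(5)$ have been published. Since $p(4)=2$ and $p(6)\ge 3$, this case decides which face size forces a polychromatic $3$-coloring. It also affects a second problem. The same paper gives an almost complete classification of the complexity of polychromatic $3$-colorability when the face sizes are restricted to a set $L$, and the sets $L$ with least element $5$ were left unresolved.

In this paper, we show that $p(5)=3$. We prove that every plane graph has a $3$-coloring with at least two colors on each face of size at least three, and with all three colors on each face of size at least five. We also construct a simple plane graph, with all faces bounded by $5$-cycles, that has no polychromatic $4$-coloring. In particular, the decision problem is trivial for every set $L$ with least element $5$. The proofs do not use the Four Color Theorem.

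The lower bound in~\cite{Alon} comes from assigning $g-2$ vertices to each face and then coloring the edges of an auxiliary multigraph. For $g=5$ this multigraph is cubic, and it need not be $3$-edge-colorable. We use instead the scheme that Claverol et al.~\cite{Claverol} devised to bound the total domination number of near-triangulations. They peel the graph from the outer face until it becomes {\em irreducible}. The boundary then carries an outerplanar structure, in which they find a {\em terminal} polygon, with interior vertices beyond at most one of its sides. The pieces on the other sides are small, and they are removed or replaced by smaller ones. We follow the same three steps in the vertex-face incidence graph, where peeling a vertex means fixing its color. To keep track of the colors already fixed, we strengthen the induction hypothesis along the outer face, an idea that is familiar from Thomassen's proof of $5$-choosability~\cite{Thomassen} and from the work of Matheson and Tarjan~\cite{MT}.

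Section~\ref{sec:conf} introduces {\em configurations}, the objects on which the induction runs, and describes the peeling step. In Section~\ref{sec:links} we exclude some local structures from a smallest counterexample. Section~\ref{sec:main} defines terminal hubs, which play the role of terminal polygons, and proves both bounds on $p(5)$. Some consequences and a conjecture are given in Section~\ref{sec:final}.

\section{Configurations and some of their properties}\label{sec:conf}

The colors are $1,2,3$, and $\alpha,\beta,\gamma$ always stand for these three colors in some order. A {\em block} is a set of {\em points} together with one of the types in Table~\ref{tab:types}. The type prescribes the number of points, the condition under which a coloring {\em satisfies} the block, and the colors that are {\em good} for the block. We omit the subscript of a type when it is irrelevant. Blocks of types $A$ and $B$ represent faces, and the other types record what a face still needs after some of its vertices have been dealt with.

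\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|c}
Type & Points & The block is satisfied if & Good colors\\ \hline
$A$ & 5 & all three colors appear on it & $1,2,3$\\
$B$ & 3 & at least two colors appear on it & $1,2,3$\\
$C_\alpha$ & 4 & both $\beta$ and $\gamma$ appear on it & $\beta,\gamma$\\
$D_\alpha$ & 3 & $\alpha$ appears on it & $\alpha$\\
$E_\alpha$ & 2 & $\beta$ or $\gamma$ appears on it & $\beta,\gamma$
\end{tabular}
\caption{The types of blocks.}\label{tab:types}
\end{table}

The {\em incidence graph} $H$ of a finite family of blocks has the blocks and their points as vertices, and joins each block to its points. The family is a {\em configuration} if $H$ can be drawn in the plane so that all blocks of types $C$, $D$ and $E$ are incident with the outer face. Equivalently, adding to $H$ a vertex adjacent to all these blocks gives a planar graph. Every subfamily of a configuration is a configuration. A coloring of the points is {\em valid} if it satisfies every block. The {\em weight} of a configuration is the number of edges of $H$.

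Our aim is to prove that every configuration has a valid coloring. We call a configuration {\em minimal} if it has no valid coloring and has the least weight among those with this property.

We always fix a drawing of $H$ as above. A block is {\em open} if it is incident with the outer face, and {\em closed} otherwise. Thus, closed blocks have type $A$ or $B$, and a nonempty configuration has at least one open block. A point is {\em outer} if it is incident with the outer face. Let $H^+$ be the plane graph obtained by placing a vertex $\omega$ in the outer face and joining it by one edge to each open block. In the rotation at an open block $z$, the two edges next to $(z,\omega)$ lead to two distinct points, which we call the {\em extreme} points of $z$. Extreme points are outer.

We need the following standard fact. It holds because a maximal outerplanar graph with at least four vertices has two non-adjacent vertices of degree two.

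\begin{lemma}\label{lem:outer}
Every nonempty simple outerplanar graph has a vertex of degree at most two. If the graph has at least three vertices and $(y,y')$ is an edge, then such a vertex can be chosen different from $y$ and $y'$.
\end{lemma}

Let $\varphi$ be a coloring of a set $S$ of points. We say that $\varphi$ {\em fits} a block $z$ if it already satisfies $z$, or if it gives the points of $z\cap S$ pairwise distinct colors that are good for $z$. Suppose that $\varphi$ fits $z$ but does not satisfy it. The {\em residue} of $z$ is the block $z\setminus S$ with the following type.
\begin{itemize}
\item If $z\cap S=\emptyset$, the type does not change.
\item If $z$ has type $A$, the residue has type $C_\alpha$ when $z\cap S$ is one point of color $\alpha$, and type $D_\gamma$ when $z\cap S$ is two points of colors $\alpha$ and $\beta$.
\item If $z$ has type $B$ and $z\cap S$ is one point of color $\alpha$, the residue has type $E_\alpha$.
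\item If $z$ has type $C_\alpha$ and $z\cap S$ is one point of color $\beta$, the residue has type $D_\gamma$.
\end{itemize}
There are no other possibilities. In each of them, an extension of $\varphi$ that satisfies the residue also satisfies $z$. Note that an injective coloring fits every closed block.

A configuration is {\em reducible} if some coloring $\varphi$ of a nonempty set $S$ of points fits all the blocks, and each point of $S$ is outer or lies in an open block satisfied by $\varphi$. Otherwise, it is {\em irreducible}.

\begin{lemma}\label{lem:irreducible}
A minimal configuration is irreducible.
\end{lemma}
\begin{proof}
Suppose that $S$ and $\varphi$ are as in the definition. Add to $H$ a vertex in the outer face adjacent to all the open blocks and all the outer points. This vertex, the open blocks satisfied by $\varphi$, and the points of $S$ induce a connected subgraph. Contract it to a single vertex. The result is planar, and the new vertex is adjacent to every remaining block that is open or meets $S$. Hence, the residues of the blocks not satisfied by $\varphi$ form a configuration. It has smaller weight, so it has a valid coloring. Combine this coloring with $\varphi$, and color any remaining points arbitrarily. We obtain a valid coloring of the original configuration, a contradiction.
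\end{proof}

The next lemma will allow us to color a region last, once the points that attach it to the rest have received distinct colors.

\begin{lemma}\label{lem:extension}
In a minimal configuration, let $W$ be a set of closed blocks and let $S$ be a set of points, each lying in some open block. Then every injective coloring of $S$ extends to a coloring that satisfies all the blocks of $W$.
\end{lemma}
\begin{proof}
The coloring fits every block of $W$. In $H^+$, contract $\omega$, all the open blocks and the points of $S$ to a single vertex. This vertex is adjacent to every block of $W$ that meets $S$. Therefore, the residues of the blocks of $W$ that are not yet satisfied form a configuration. It has smaller weight, since the open blocks have been omitted, so it has a valid coloring.
\end{proof}

A point is {\em private} if it lies in exactly one open block, and it is a {\em hub} if it lies in at least three open blocks. Closed blocks are not counted in these definitions. A point is {\em critical} if no color is good for all the open blocks that contain it.

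\begin{lemma}\label{lem:critical}
The following statements hold in a minimal configuration.
\begin{itemize}
\item[i)] Every outer point, and every point of a block of type $D$ or $E$, is critical.
\item[ii)] A critical point that is not a hub lies in exactly two open blocks. For a suitable naming of the colors, one has type $D_\alpha$ and the other has type $C_\alpha$, $E_\alpha$ or $D_\beta$.
\item[iii)] Let $S$ be a nonempty set of points, each lying in some open block. No injective coloring of $S$ satisfies all the open blocks that meet $S$.
\item[iv)] A block of type $C$ has at most one private point, and a block of type $D$ or $E$ has none.
\end{itemize}
\end{lemma}
\begin{proof}
i) Suppose that some color is good for all the open blocks containing such a point $v$. Giving this color to $v$ fits every block, and it satisfies the blocks of types $D$ and $E$ that contain $v$. Hence, the configuration is reducible, contrary to Lemma~\ref{lem:irreducible}.

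ii) Every block has a good color, and the listed pairs are the only pairs of types with no good color in common.

iii) Such a coloring would fit all the blocks, so the configuration would be reducible.

iv) If a block of type $C_\alpha$ has two private points, coloring them $\beta$ and $\gamma$ contradicts iii). The second statement follows from i) and ii).
\end{proof}

\section{Links in a minimal configuration}\label{sec:links}

Throughout this section, we work in a minimal configuration. A {\em bead} is a block of type $E$ that contains no hub. By Lemma~\ref{lem:critical}, each of the two points of a bead of type $E_\alpha$ lies in exactly one other open block, which has type $D_\alpha$. These two blocks of type $D_\alpha$ are distinct, since otherwise coloring the two points $\alpha$ and $\beta$ would contradict Lemma~\ref{lem:critical}(iii).

The open blocks that are not beads are called {\em nodes}. A {\em link} between two nodes is either a point that lies in both of them and in no other open block, or a bead that meets both of them. Thus, each point of a node is private, or is a hub, or belongs to exactly one link. Distinct points of a node belong to distinct links. Each link gives a path in $H$ between its two nodes, and these paths are internally disjoint.

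\begin{lemma}\label{lem:parallel}
A node of type $D$ has at most one link to any other node.
\end{lemma}
\begin{proof}
Suppose that a node $z$ of type $D_\alpha$ has two links to a node $y$. If one of them is a bead, then $y$ has type $D_\alpha$. If one of them is a point, then $y$ has type $C_\alpha$, $E_\alpha$ or $D_\beta$, by Lemma~\ref{lem:critical}. So the two links are of the same kind, and there are three cases.

\case{1}{The links are points $u,v$, and $y$ has type $E_\alpha$ or $D_\beta$.}

Coloring $u$ with $\alpha$ and $v$ with $\beta$ satisfies $z$ and $y$. This contradicts Lemma~\ref{lem:critical}(iii).

\case{2}{The links are beads $e=\{u,w\}$ and $e'=\{u',w'\}$, with $u,u'\in z$ and $w,w'\in y$.}

Consider the following two colorings of $S=\{u,w,u',w'\}$. The first gives $\alpha$ to $u'$ and $w$, $\beta$ to $u$, and $\gamma$ to $w'$. The second gives $\alpha$ to $u$ and $w'$, $\beta$ to $w$, and $\gamma$ to $u'$. Each of them satisfies $z,y,e$ and $e'$, which are the only open blocks that meet $S$. By Lemma~\ref{lem:irreducible}, it suffices to show that one of them fits all the closed blocks.

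The first one does, unless some closed block $f'$ contains $u'$ and $w$. Suppose that $f'$ exists, and let $f$ be any closed block that contains $u$ and $w'$. If $f\ne f'$, then $(z,\omega,y)$, $(u,f,w')$ and $(w,f',u')$ are disjoint paths whose ends pairwise alternate along the cycle $(z,u,e,w,y,w',e',u',z)$. This gives a subdivision of $K_{3,3}$ in $H^+$, which is impossible. Hence $f=f'$, so $f$ contains $S$ and the second coloring satisfies it. Every other closed block receives distinct colors. Therefore, the second coloring fits all the closed blocks.

\case{3}{The links are points $u,v$, and $y$ has type $C_\alpha$.}

Two of the three points of $z$ are extreme, so we may assume that $v$ is outer. Let $\Gamma$ be the cycle $(z,u,y,v,z)$. No open block lies inside $\Gamma$. Two consecutive edges at $v$ border the outer face of $H$ and have that face between them. They lead to open blocks, so they are $(v,z)$ and $(v,y)$. It follows that all the closed blocks containing $v$ lie inside $\Gamma$.

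Suppose that some point $b$ inside $\Gamma$ belongs to an open block. The only open blocks that can contain $b$ are $z$ and $y$, and $z$ has no private point, so $b\in y$. Coloring $u,v,b$ with $\alpha,\beta,\gamma$, respectively, satisfies $z$ and $y$, contrary to Lemma~\ref{lem:critical}(iii). Hence, no such point exists.

Give color $\alpha$ to $u$, so that $z$ is satisfied. Form a new family from the residues of the blocks that lie outside $\Gamma$, together with the block $y\setminus\{u,v\}$, to which we give type $E_\alpha$. Contracting the path $(\omega,z,u)$ in $H^+$ shows that this family is a configuration. It has smaller weight and does not involve $v$ or any point inside $\Gamma$.

Take a valid coloring of it. Some point of $y\setminus\{u,v\}$ has a color different from $\alpha$, say $\beta$. Give color $\gamma$ to $v$, so that $y$ is satisfied. Since $u$ and $v$ have distinct colors, Lemma~\ref{lem:extension} allows us to color the points inside $\Gamma$ so as to satisfy all the blocks inside $\Gamma$. We have obtained a valid coloring of the minimal configuration, a contradiction.
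\end{proof}

\begin{lemma}\label{lem:three}
An open block of type $A$ or $B$ contains at least two hubs. A node that contains no hub has links to at least three distinct nodes.
\end{lemma}
\begin{proof}
The two extreme points of an open block are critical. If the block has type $A$ or $B$, then both are hubs, by Lemma~\ref{lem:critical}(ii).

Now let $z$ be a node with no hub. It is not a bead, so it has type $C$ or $D$. If it has type $D$, then its three points belong to three links, and these lead to distinct nodes by Lemma~\ref{lem:parallel}. If it has type $C$, then its two extreme points are links to nodes of type $D$. Since $z$ has at most one private point, it has a third link. Again by Lemma~\ref{lem:parallel}, these three links lead to distinct nodes.
\end{proof}

\section{Polychromatic colorings with three colors}\label{sec:main}

In this section we prove that $p(5)=3$. We first locate the place where a minimal configuration will be reduced. It is convenient to regard $H^+$ as drawn on the sphere.

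Let $t$ be a hub that lies in $d\ge 3$ open blocks. The $d$ paths $(\omega,y,t)$, where $y$ ranges over these blocks, form a subgraph $K_t$ of $H^+$ isomorphic to $K_{2,d}$. The $d$ faces of $K_t$, taken as open discs, are the {\em sectors} of $t$. We say that $t$ is {\em terminal} if at most one of its sectors contains hubs (see Figure~\ref{fig:main}(a)).

\begin{lemma}\label{lem:terminal}
If a configuration has a hub, then it has a terminal hub.
\end{lemma}
\begin{proof}
Choose a hub $t$ and a sector $R$ of $t$ so that $R$ contains as many hubs as possible. Suppose that another sector $R'$ of $t$ contains a hub $t'$. Then $K_{t'}$ lies in the closure of $R'$. The complement of this closure is connected, so it is contained in a single sector $R''$ of $t'$. The sector $R''$ contains $R$. It also contains $t$, because $t$ is on the boundary of $R$ and not on $K_{t'}$. Thus, $R''$ contains more hubs than $R$, a contradiction.
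\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
 pt/.style={circle,fill=black,inner sep=1.5pt},
 bl/.style={rectangle,draw,fill=white,inner sep=2pt}]
\node (om) at (0,3.8) {$\omega$};
\node[pt,label=below:$t$] (t) at (0,0) {};
\node[bl] (y1) at (-3.6,1.9) {$y_1$};
\node[bl] (y2) at (-1.3,1.9) {$y_2$};
\node[bl] (y3) at (1.3,1.9) {$y_3$};
\node[bl] (y4) at (3.6,1.9) {$y_4$};
\node[pt] (l1) at (-2.4,1.9) {};
\node[pt] (l3) at (2.4,1.9) {};
\node[pt] (u) at (-0.55,1.9) {};
\node[pt] (w) at (0.55,1.9) {};
\node[bl,inner sep=3pt] (e) at (0,1.9) {};
\foreach \i in {1,2,3,4}{\draw (t)--(y\i); \draw[dashed] (om)--(y\i);}
\draw[dashed] (om)--(e);
\draw (y1)--(l1)--(y2)--(u)--(e)--(w)--(y3)--(l3)--(y4);
\node at (-1.65,1.25) {\small $R_1$};
\node at (0,1.15) {\small $R_2$};
\node at (1.65,1.25) {\small $R_3$};
\node at (2.9,0.5) {\small $R_4$};
\node at (0,-1.1) {(a)};
\begin{scope}[xshift=7.6cm]
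\node[pt,label=below:$a$] (a) at (-2.7,0) {};
\node[pt,label=below:$b$] (b) at (2.7,0) {};
\node[pt,label=above:$c$] (c) at (0,4) {};
\node[pt,label=above:$x_1$] (x1) at (0.6,2) {};
\node[pt,label=above:$x_2$] (x2) at (-0.6,2) {};
\node[pt,label=below:$x_3$] (x3) at (-0.95,1) {};
\node[pt,label=above:$x_4$] (x4) at (0,0.6) {};
\node[pt,label=below:$x_5$] (x5) at (0.95,1) {};
\draw (a)--(b)--(c)--(a);
\draw (x1)--(x2)--(x3)--(x4)--(x5)--(x1);
\draw (x2)--(a)--(x3) (x1)--(b)--(x5);
\node at (0,-1.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A terminal hub $t$. Boxes are open blocks, and closed blocks are not shown. The link in $R_2$ is a bead. (b) The graph $F$ used in Theorem~\ref{the:five}.}\label{fig:main}
\end{figure}

\begin{theorem}\label{the:conf}
Every configuration has a valid coloring.
\end{theorem}
\begin{proof}
Suppose not, and let $\K$ be a minimal configuration. It has an open block, and every bead meets a node, so $\K$ has a node. Consider the simple graph whose vertices are the nodes, two of them being adjacent when there is a link between them. Adding a vertex adjacent to all the nodes gives a minor of $H^+$, so this graph is outerplanar. By Lemma~\ref{lem:outer}, some node has links to at most two nodes. By Lemma~\ref{lem:three}, that node contains a hub.

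Hence, by Lemma~\ref{lem:terminal}, $\K$ has a terminal hub $t$. Let $y_1,\ldots,y_d$ be the open blocks containing $t$, in their cyclic order around $t$. All of them are nodes. Let $R_i$ be the sector bounded by $(\omega,y_i,t,y_{i+1},\omega)$, where $y_{d+1}=y_1$. We choose the numbering so that $R_1,\ldots,R_{d-1}$ contain no hubs.

\begin{claim}\label{cl:empty}
For $i<d$, the sector $R_i$ contains no node.
\end{claim}
\noindent{\em Proof of Claim~\ref{cl:empty}}. A node in $R_i$ contains neither $t$ nor any other hub. By Lemma~\ref{lem:three}, it has links to at least three nodes, all of which lie in the closure of $R_i$. Form the simple graph on the nodes in this closure, with adjacency given by links, and with $y_i$ adjacent to $y_{i+1}$ through $t$. As above, this graph is outerplanar. If $R_i$ contains a node, we have a contradiction with the second part of Lemma~\ref{lem:outer}. \hfill$\square$

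\medskip
Thus, for $i<d$, every open block in $R_i$ is a bead, and every link in $R_i$ is between $y_i$ and $y_{i+1}$. Let $S_i$ consist of $t$ and the points in $R_i$ that belong to open blocks. Each point of $S_i\setminus\{t\}$ belongs to a link in $R_i$, or is a private point of $y_i$ or $y_{i+1}$.

\begin{claim}\label{cl:sector}
Let $i<d$. Suppose that $R_i$ contains a link and that $y_i$ or $y_{i+1}$ has type $D$. Then $S_i$ consists of $t$ and one of the following: a point that is a link; a point that is a link and a private point of a block of type $C$; or the two points of a bead. Moreover, every injective coloring of $S_i$ extends to the points in $R_i$ so that all the blocks in $R_i$ are satisfied.
\end{claim}
\noindent{\em Proof of Claim~\ref{cl:sector}}. By Lemma~\ref{lem:parallel}, there is only one link in $R_i$. If it is a bead, then $y_i$ and $y_{i+1}$ have type $D$, so they have no private points. If it is a point, then it is critical, so one of $y_i,y_{i+1}$ has type $D$ and the other has type $C$, $D$ or $E$. The description of $S_i$ now follows from Lemma~\ref{lem:critical}(iv).

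An injective coloring of $S_i$ satisfies the bead, if there is one, because its two points have different colors. All the other blocks in $R_i$ are closed, and their points lie in $R_i\cup\{t\}$. We apply Lemma~\ref{lem:extension} to them. \hfill$\square$

\medskip
Since $d\ge 3$, there is at least one index $i$ with $1<i<d$. For such an index, all the points of $y_i$ other than $t$ lie in $R_{i-1}\cup R_i$. So $t$ is the only hub of $y_i$, and by Lemma~\ref{lem:three} the type of $y_i$ is $C$, $D$ or $E$. We distinguish three cases, and in each of them we find a valid coloring of $\K$. Whenever we color a smaller configuration, points outside the sectors under consideration that belong to none of its blocks, and have no color yet, are colored arbitrarily.

\case{1}{Some $y_i$ with $1<i<d$ has type $E_\alpha$.}

Write $y_i=\{t,u\}$. The point $u$ is critical and is not a hub, so it is a link to a node of type $D_\alpha$. By symmetry, we may assume that this node is $y_{i+1}$. Then $S_i=\{t,u\}$ by Claim~\ref{cl:sector}.

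Remove $y_i$, $y_{i+1}$ and all the blocks in $R_i$, and take a valid coloring of the remaining configuration. If $t$ has color $\alpha$, give $\beta$ to $u$. Otherwise, give $\alpha$ to $u$. In both situations $y_i$ and $y_{i+1}$ are satisfied, and the coloring of $S_i$ is injective. Claim~\ref{cl:sector} completes the coloring.

\case{2}{Some $y_i$ with $1<i<d$ has type $C_\alpha$.}

The block $y_i$ has one hub and at most one private point, so it has at least two links. At least one of its extreme points differs from $t$, and this point is a link to a node of type $D_\alpha$, say $y_{i-1}$. By Lemma~\ref{lem:parallel}, it is the only link between $y_i$ and $y_{i-1}$. Hence, $y_i$ also has a link to $y_{i+1}$.

So $y_i$ has points in both $R_{i-1}$ and $R_i$, and therefore it has an extreme point in each of these sectors. The one in $R_i$ is a link to $y_{i+1}$, so $y_{i+1}$ also has type $D_\alpha$, and this is the only link between $y_i$ and $y_{i+1}$. It follows that $y_i=\{t,u,v,b\}$, where $u\in R_{i-1}$ and $v\in R_i$ are the links and $b$ is private. By symmetry, we may assume that $b\in R_i$. Then $S_{i-1}=\{t,u\}$ and $S_i=\{t,v,b\}$.

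Remove $y_{i-1},y_i,y_{i+1}$ and all the blocks in $R_{i-1}\cup R_i$, and take a valid coloring of the remaining configuration. If $t$ has color $\alpha$, give $\beta$ to $u$ and $v$. If $t$ has another color, say $\beta$, give $\alpha$ to $u$ and $v$. In both situations, give $\gamma$ to $b$. The blocks $y_{i-1},y_i,y_{i+1}$ are satisfied, and the colorings of $S_{i-1}$ and $S_i$ are injective. Claim~\ref{cl:sector} completes the coloring.

\case{3}{All of $y_2,\ldots,y_{d-1}$ have type $D$.}

For $1<i<d$, the two points of $y_i$ other than $t$ belong to links. By Lemma~\ref{lem:parallel}, one link goes to $y_{i-1}$ and the other to $y_{i+1}$. Hence, Claim~\ref{cl:sector} applies to each of $R_1,\ldots,R_{d-1}$.

Let $D_\alpha$ be the type of $y_2$. Give color $\alpha$ to $t$, so that $y_2$ is satisfied. Assign the sector $R_1$ to $y_1$, and the sector $R_{j-1}$ to $y_j$ for $3\le j\le d$. Let $y$ be one of these $d-1$ blocks, let $R_i$ be its sector, and let $u$ be the point of $y$ that belongs to the link in $R_i$. The block $y$ has type $C$, $D$ or $E$, and the other node on the boundary of $R_i$ has type $D$. We try to color $S_i$ injectively, keeping color $\alpha$ on $t$, so that $y$ is satisfied.
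\begin{itemize}
\item If $y$ has type $D_\alpha$, or has type $E$, then any injective coloring works.
\item If $y$ has type $D_\beta$ with $\beta\neq\alpha$, we give $\beta$ to $u$, and $\gamma$ to the third point of $S_i$, if there is one.
\item If $y$ has type $C$ and has a private point in $R_i$, then $S_i$ consists of three points of $y$, and any injective coloring works.
\item If $y$ has type $C_\beta$ with $\beta\ne\alpha$ and has no private point in $R_i$, we give $\gamma$ to $u$.
\end{itemize}
The only possibility left is that $y$ has type $C_\alpha$ and $S_i=\{t,u\}$. We then call $y$ {\em postponed}, and leave $u$ uncolored for the moment. Only $y_1$ and $y_d$ can be postponed, and the two points of $y\setminus\{t,u\}$ lie in $R_d$.

The blocks in $R_d$ that contain $t$ are closed, so the color of $t$ fits all the blocks in $R_d$. Form a new family from their residues, together with the block $y\setminus\{t,u\}$, of type $E_\alpha$, for each postponed $y$. Contracting the path $(\omega,y_2,t)$ in $H^+$ shows that this family is a configuration. All its points lie in $R_d$, and its weight is smaller than that of $\K$.

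Take a valid coloring of it. For each postponed $y$, some point of $y\setminus\{t,u\}$ has a color different from $\alpha$, say $\beta$, and we give $\gamma$ to $u$. Now $y_1,\ldots,y_d$ and all the blocks in $R_d$ are satisfied, and each of $S_1,\ldots,S_{d-1}$ is colored injectively. Claim~\ref{cl:sector} completes the coloring.

\medskip
In every case $\K$ has a valid coloring, which is a contradiction.
\end{proof}

\begin{theorem}\label{the:plane}
Every plane graph has a coloring with three colors such that each face of size at least three receives at least two colors, and each face of size at least five receives all three.
\end{theorem}
\begin{proof}
For each face of size at least five, choose five of its vertices as a block of type $A$. For each face of size three or four, choose three of its vertices as a block of type $B$. Placing each block inside its face gives a plane drawing of the incidence graph. Hence, these blocks form a configuration, and we apply Theorem~\ref{the:conf}. Vertices that lie in no block are colored arbitrarily.
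\end{proof}

For the upper bound we use three faces with no vertex in common, as in the construction of~\cite{Alon}. We arrange them so as to force three distinct colors on a triangle.

\begin{theorem}\label{the:five}
We have $p(5)=3$. Moreover, there is a simple plane graph, with all faces bounded by $5$-cycles, that has no polychromatic $4$-coloring.
\end{theorem}
\begin{proof}
Theorem~\ref{the:plane} gives $p(5)\ge 3$. Merging color classes preserves the polychromatic property, so it only remains to construct the graph.

Let $F$ consist of a triangle $abc$, a $5$-cycle $x_1x_2x_3x_4x_5$ inside it, and the edges $ax_2$, $ax_3$, $bx_1$ and $bx_5$ (see Figure~\ref{fig:main}(b)). Its inner faces are two triangles and the three pentagons
\[
a\,c\,b\,x_1x_2,\qquad a\,b\,x_5x_4x_3,\qquad x_1x_2x_3x_4x_5 .
\]
Suppose that four colors appear on each of these pentagons. No vertex lies on all three of them, so each color is used at least twice. Since $F$ has eight vertices, each color is used exactly twice. Each color appears on the third pentagon, so $a$, $b$ and $c$ have distinct colors.

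Take the wheel with five spokes, drawn with the rim as its outer face. Insert a copy of $F$ into each of its five triangles, identifying $abc$ with that triangle. Inside each triangular face of the resulting graph, add a new vertex joined to the three corners by paths of length two. We obtain a simple plane graph whose faces are all bounded by $5$-cycles. In a polychromatic $4$-coloring, the center of the wheel would have a color different from that of every vertex of the rim. This color would then be missing from the outer face, a contradiction.
\end{proof}

\section{Final remarks}\label{sec:final}

We have shown that faces of size at least five guarantee a polychromatic coloring with three colors, but not with four. Since $p(4)=2$~\cite{Alon}, five is the smallest face size that guarantees three colors. The proof of Theorem~\ref{the:conf} is constructive. Each step can be found in polynomial time, and it replaces a configuration by configurations of smaller total weight. This gives the following consequence.

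\begin{corollary}
Let $G$ be an $n$-vertex plane graph whose faces all have size at least five. A polychromatic $3$-coloring of $G$, and hence a set of at most $\lfloor n/3\rfloor$ vertices that meets every face, can be found in polynomial time.
\end{corollary}

Theorem~\ref{the:conf} can also be stated in terms of total domination, by choosing five neighbors of each vertex of an independent set as a block of type $A$.

\begin{corollary}
Let $G=(V,E)$ be a simple planar graph and let $I$ be an independent set of vertices of degree at least five. Then $V\setminus I$ can be partitioned into three sets, each of which contains a neighbor of every vertex of $I$.
\end{corollary}

Goddard and Henning~\cite{GH} conjectured that every triangulation with minimum degree at least four has three disjoint total dominating sets. Our corollary does not settle this conjecture, because the independence of $I$ is needed to make the incidence graph planar.

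Our argument is specific to three colors. It relies on the fact that, whenever two blocks have no good color in common, one of them has type $D$ and can be satisfied by a single point. With four colors, two blocks can each need two colors and have none in common, and we do not know how to reduce such a pair. The next case is $g=6$, where the bounds of~\cite{Alon} give $3\le p(6)\le 4$. We expect the larger value to be the correct one.

\begin{conj}
Every plane graph whose faces all have size at least six has a polychromatic $4$-coloring.
\end{conj}

\end{document}
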